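\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
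\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\title[Motives of $K$-equivalent varieties]{Cancellation for Chow motives and Wang's conjecture for simple $K$-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth projective varieties related by a simple $K$-equivalence, that is, one resolved by a single smooth blow-up on each side, have isomorphic Chow motives. This settles Wang's conjecture on motives for this class, in every dimension, over every field, and with coefficients in any semilocal ring. The main ingredient is that any finite collection of projective bundle structures on a variety generates a ring of correspondences which is finitely generated as an abelian group.

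Over the complex numbers and with rational coefficients, we also prove the conjecture for $K$-equivalences over a base whose fibers have motives of abelian type. These include toroidal flops and crepant variations of GIT quotients.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two smooth projective varieties are $K$-equivalent if they have a common resolution on which their relative canonical divisors agree. Birational Calabi--Yau manifolds and the two sides of a flop are the basic examples. Such varieties share many invariants. Over $\bbC$, they have the same Betti and Hodge numbers, by the work of Batyrev and Kontsevich \cite{Bat99,DL99}, and isomorphic integral cohomology groups \cite{SS26}. These equalities are proved by comparing volumes, which gives no algebraic cycle relating the two varieties and no isomorphism between their Chow groups.

C.-L.~Wang conjectured that $K$-equivalent varieties have isomorphic Chow motives; see \cite{Wan02} and the introduction to \cite{FW08}. This is known for ordinary flops \cite{LLW10}, for Mukai flops and several types of stratified Mukai flops \cite{LLW10,FW08,FHP20}, and for birational hyperk\"ahler manifolds \cite{Rie14}. Each proof relies on the particular geometry at hand. In general, one meets a cancellation problem. The motive of a common resolution of $X$ and $Y$ decomposes in two ways,
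\[
\h(X)\oplus N\simeq\h(Y)\oplus N'.
\]
One would like to identify $N$ with $N'$ and then remove them. Chow motives are not known to satisfy the Krull--Schmidt theorem, even rationally, so neither step is formal.

We carry out both steps for \emph{simple} $K$-equivalences, namely those resolved by one blow-up with smooth center on each side \cite{Li19,Kan22}. Our main result is the following (Theorem~\ref{thmsimple}).

\begin{theorem}\label{thmintrosimple}
Let $X\dashrightarrow Y$ be a simple $K$-equivalence of smooth projective varieties over a field, with centers $C\subset X$ and $C'\subset Y$. For every semilocal commutative ring $\Lambda$, for example $\bbQ$, $\bbZ_{(\ell)}$, or $\bbZ/m$, there is an isomorphism of Chow motives
\[
\h(X)_\Lambda\simeq\h(Y)_\Lambda.
\]
It can be chosen to be the sum of the closure of the graph and a cycle supported on $C\times C'$.
\end{theorem}

In particular, $X$ and $Y$ have isomorphic rational Chow groups and rational algebraic $K$-groups, and their Chow groups have isomorphic torsion subgroups (Corollary~\ref{corChow}).

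Ordinary and Mukai flops are simple. Further examples are Abuaf's five-dimensional flop \cite{Seg16}, Ueda's seven-dimensional flop \cite{Ued19}, and the other flops constructed by Kanemitsu \cite{Kan22}, together with all their families and twisted forms. The proof treats them uniformly and uses no classification.

Our second result allows arbitrarily many blow-ups and imposes a condition on the contracted fibers instead (Theorem~\ref{thmfibers}). A proper complex variety is \emph{of abelian type} if its rational motive belongs to the thick triangulated subcategory generated by Tate twists of motives of abelian varieties.

\begin{theorem}\label{thmintrofibers}
Let $X$ and $Y$ be smooth projective complex varieties which are $K$-equivalent over a projective variety $S$. If the closed fibers of $X\to S$ and $Y\to S$ are of abelian type, then
\[
\h(X)_\bbQ\simeq\h(Y)_\bbQ.
\]
\end{theorem}

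Nothing is assumed about the motives of $X$, $Y$, $S$, or the exceptional loci themselves. In Subsection~\ref{secexamples}, we verify the hypothesis for morphisms which are \'etale locally toric and for variations of GIT quotients by arbitrary reductive groups. We do not prove Wang's conjecture for a general $K$-equivalence; Subsection~\ref{secgeneral} explains where the two arguments stop.

\medskip

We now describe the finiteness statement which takes the place of the Krull--Schmidt theorem. The exceptional divisor of a simple $K$-equivalence is a projective bundle in two ways. By alternating the two projections, one obtains correspondences supported on longer and longer chains of fibers, and these might a priori span a group of infinite rank. This does not happen (Theorem~\ref{thmfinite}).

\begin{theorem}\label{thmintrofinite}
Let $\pi_a:E\to B_a$, $a=1,\dots,s$, be projective bundle structures on a smooth projective variety $E$. The correspondences $\pi_a^*\circ\pi_{a*}$, together with multiplication by finitely many classes in $\CH^*(E)$, generate a ring which is finitely generated as an abelian group.
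\end{theorem}

The proof imitates the construction of the standard basis of the nil-Hecke ring \cite{Dem73,KK86}. A Leibniz rule moves all multiplication operators to the left. The remaining operators have strictly negative degree, so long words in them vanish for dimension reasons. Thus no braid relations are needed.

Inside this finite ring, the classical cancellation arguments of Bass and Evans \cite{Bas64,Eva73} are available. Besides Theorem~\ref{thmintrosimple}, they give the following statement (Theorem~\ref{thmcancel}).

\begin{theorem}\label{thmintrocancel}
Let $V$ and $V'$ be vector bundles of the same positive rank on smooth projective varieties $B$ and $B'$. If $\bbP(V)\simeq\bbP(V')$ as varieties, then $\h(B)_\Lambda\simeq\h(B')_\Lambda$ for every semilocal commutative ring $\Lambda$.
\end{theorem}

The same method identifies the motives of the two zero loci attached to a hyperplane section of such a variety (Proposition~\ref{propzero}). These include the Calabi--Yau pairs associated with roofs \cite{KR20}; two families of such threefolds were treated by Laterveer \cite{LatA,LatB}.

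For Theorem~\ref{thmintrofibers}, we start from the familiar idea of converting an equality of motivic volumes into an isomorphism in a category with unique decomposition; compare \cite{AK06,IS12}. We apply it to homological motives over $S$. The resulting morphism can then be tested one fiber at a time, using Wildeshaus's conservativity theorem \cite{Wil15}.

\subsubsection*{Structure of the paper}

Section~2 collects the facts about correspondences, $K$-equivalence, and motives over a base that we need. Section~3 proves the finiteness theorem and its consequences for cancellation. Section~4 applies them to simple $K$-equivalences, simple flips, and pairs of zero loci. Section~5, which is independent of Sections~3 and~4, proves Theorem~\ref{thmintrofibers}, gives examples, and discusses the general case.

\subsubsection*{Conventions}

The ground field $k$ is arbitrary, except where $k=\bbC$ is specified. A variety is a reduced separated $k$-scheme of finite type. Smooth varieties are connected, with the exception of centers and exceptional divisors of blow-ups and of zero loci.

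The letter $\Lambda$ denotes a commutative ring with finitely many maximal ideals. A possibly noncommutative ring is \emph{semilocal} if its quotient by the Jacobson radical is Artinian.

\section{Recollections}

This section fixes notation and states the results that we quote. The first subsection concerns correspondences. The second concerns $K$-equivalence and its effect on classes in the Grothendieck ring. The third recalls motives over a base and is used only in Section~5.

\subsection{Correspondences and Chow motives}

For smooth projective varieties $T$ and $T'$, put
\[
\Corr^d(T,T'):=\CH^{\dim T+d}(T\times T').
\]
This group vanishes unless $-\dim T\leq d\leq\dim T'$. We compose correspondences in the same order as the operators they induce on Chow groups. The category $\Mot(k)_\Lambda$ of Chow motives is idempotent complete, and
\[
\Hom\bigl(\h(T)(a)_\Lambda,\h(T')(b)_\Lambda\bigr)=\Corr^{b-a}(T,T')\otimes\Lambda.
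\]
We omit the subscript for integral coefficients, or when $\Lambda$ is clear.

A morphism $p$ gives correspondences $p^*$ and $p_*$. A class $x\in\CH^d(T)$ gives the correspondence $\Delta_*x\in\Corr^d(T,T)$ of multiplication by $x$, which we also denote by $x$. Thus $D\circ x$ is a composite of correspondences, whereas $D(x)$ is a cycle class. We have $p^*\circ y=p^*(y)\circ p^*$. For the inclusion $i:E\to Z$ of a smooth divisor,
\begin{equation}\label{eqdivisor}
i_*\circ i^*=[E],\qquad i^*\circ i_*=i^*([E]).
\end{equation}

\begin{defi}
A \emph{Leray--Hirsch structure} on a smooth projective variety $E$ consists of a morphism $\pi:E\to B$ to a smooth projective variety and classes $\xi_j\in\CH^{d_j}(E)$, $0\leq j\leq m$, such that $\xi_0=1$, $d_j>0$ for $j\geq1$, and
\begin{equation}\label{eqLH}
(\xi_j\circ\pi^*)_j:\bigoplus_{j=0}^m\h(B)(-d_j)\longrightarrow\h(E)
\end{equation}
is an isomorphism. Its \emph{fiber polynomial} is $\sum_jt^{d_j}$.
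\end{defi}

\begin{example}
A projective bundle $\bbP(V)\to B$, with $V$ of rank $r$, has a Leray--Hirsch structure given by $1,\xi,\dots,\xi^{r-1}$, where $\xi=c_1(\cO(1))$ \cite{Man68}. Leray--Hirsch structures can be composed, and their fiber polynomials multiply. Hence towers of projective bundles are also examples.
\end{example}

Let $p:Z\to X$ be the blow-up of a smooth projective variety along a smooth connected center $C$ of codimension $r\geq2$. Let $i:E\to Z$ be the exceptional divisor, with projection $\pi:E\to C$. The class $\xi=-i^*([E])$ is the relative hyperplane class of $\pi$. Manin's blow-up formula \cite{Man68} is the isomorphism
\begin{equation}\label{eqblowup}
\bigl(p^*,(i_*\circ\xi^{j-1}\circ\pi^*)_j\bigr):
\h(X)\oplus\bigoplus_{j=1}^{r-1}\h(C)(-j)\xrightarrow{\sim}\h(Z).
\end{equation}
For a disconnected center, one takes the sum over its components.

\subsection{\texorpdfstring{$K$}{K}-equivalence and the Grothendieck ring}\label{secK}

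\begin{defi}
A \emph{$K$-equivalence} between smooth projective varieties $X$ and $Y$ is a birational map $q\circ p^{-1}$, where
\[
X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }Y
\]
are birational morphisms from a smooth projective variety such that $K_{Z/X}=K_{Z/Y}$ as divisors. It is a $K$-equivalence \emph{over $S$} if $p$ and $q$ are morphisms of $S$-schemes. It is \emph{simple} if $p$ and $q$ can be chosen to be blow-ups along smooth centers $C\subset X$ and $C'\subset Y$, all of whose components have codimension at least two.
\end{defi}

The exceptional divisor over a center of codimension $r$ appears in the relative canonical divisor with coefficient $r-1$. Hence the two blow-ups in a simple $K$-equivalence have the same exceptional divisor. Each of its components is a $\bbP^{r-1}$-bundle over a component of $C$ and over a component of $C'$, with the same $r$ and the same relative hyperplane class $\xi$.

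Now let $S$ be a complex variety. Write $K_0(\Var_S)$ for the Grothendieck ring of $S$-varieties and $\bbL$ for the class of $\bbA^1_S$. Let $F^m\subset K_0(\Var_S)[\bbL^{-1}]$ be the subgroup generated by the classes $[T]\bbL^{-i}$ with $\dim T-i\leq-m$. We use two results.

\begin{enumerate}
\item[(K1)] The group $K_0(\Var_S)$ is generated by the classes of smooth complex varieties proper over $S$. The relations are $[\varnothing]=0$ and $[\widetilde T]-[E]=[T]-[C]$ for every blow-up $\widetilde T\to T$ with smooth center $C$ and exceptional divisor $E$ \cite[Theorem~5.1]{Bit04}.
\item[(K2)] If $X$ and $Y$ are $K$-equivalent over $S$, then $[X]-[Y]\in\bigcap_mF^m$.
\end{enumerate}

Statement (K2) is Kontsevich's theorem in its relative form; see \cite{DL99,Loo02}. By the change of variables formula, both classes have the same image in the completion as the motivic integral of $\bbL^{-\operatorname{ord}K_{Z/X}}$ over the arcs of $Z$. The formula holds over $S$ because the piecewise trivial fibrations of jet schemes used in its proof are morphisms over $X$, respectively over $Y$.

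\subsection{Motives over a base}

For a Noetherian finite-dimensional $\bbQ$-scheme $S$, let $\DM(S)$ be the triangulated category of constructible motives with rational coefficients, with its six operations \cite{CD19}. For a separated morphism $t:T\to S$ of finite type, put $\h_S(T):=t_!\bbQ_T$. This construction commutes with base change and takes open--closed decompositions to exact triangles. In $\DM(S)$, we write $M\langle j\rangle:=M(-j)[-2j]$. Rational Chow motives form a full subcategory of $\DM(\bbC)$, with $\h(T)(-j)_\bbQ$ corresponding to $\h_\bbC(T)\langle j\rangle$, and $\Hom(M,M'[1])=0$ for any two of them \cite{Voe00}.

The projective bundle formula holds in $\DM(S)$. For a blow-up as in (K1), the descent triangle is split by the Gysin map, so that
\begin{equation}\label{eqrelblowup}
\h_S(\widetilde T)\oplus\h_S(C)\simeq\h_S(T)\oplus\h_S(E).
\end{equation}
For a complex variety $S$, there is an exact Betti realization
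\[
\Be:\DM(S)\longrightarrow D^b_c(S^{\mathrm{an}},\bbQ)
\]
to algebraically constructible complexes, which commutes with the six operations \cite{Ayo10}.

Let $\DM^\ab\subset\DM(\bbC)$ be the thick subcategory generated by the Tate twists of motives of abelian varieties. We call a complex variety $T$ \emph{of abelian type} if $\h_\bbC(T)\in\DM^\ab$. A variety stratified by varieties of abelian type is of abelian type.

\begin{theorem}[Wildeshaus {\cite[Theorem~1.12]{Wil15}}]\label{thmWildeshaus}
If $M\in\DM^\ab$ and $\Be(M)=0$, then $M=0$.
\end{theorem}

The next lemma is standard. We include the argument because we need it for closed points only.

\begin{lemma}\label{lempoints}
Let $S$ be a complex variety and $M\in\DM(S)$. If $s^*M=0$ for every $s\in S(\bbC)$, then $M=0$.
\end{lemma}

\begin{proof}
We use the continuity, localization, and separation properties of $\DM$ \cite{CD19}. By continuity, $M$ is the pullback of a motive $M_0$ on a model $S_0$ of $S$ over a countable subfield $k_0\subset\bbC$. Let $x$ be any point of $S_0$. Its residue field $\kappa(x)$ embeds in $\bbC$ over $k_0$, and such an embedding defines a point of $S(\bbC)$. Thus $x^*M_0$ vanishes after extension to $\bbC$.

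By continuity, $x^*M_0$ vanishes over a finitely generated $\kappa(x)$-subalgebra of $\bbC$. Specializing to a closed point, we see that it vanishes over a finite extension of $\kappa(x)$. With rational coefficients this implies $x^*M_0=0$. Continuity and localization now give $M_0=0$ by Noetherian induction.
\end{proof}

\section{Tautological correspondences}

In this section, we attach a ring of correspondences to a variety with several Leray--Hirsch structures. The first subsection shows that this ring is finite over $\bbZ$. The second builds from it a small category of motives in which cancellation holds, and proves a lemma that transfers cancellation to motives lying outside this category.

\subsection{Finite generation}

Consider a Leray--Hirsch structure $(\pi:E\to B,(\xi_j))$. Let $\varepsilon_j\in\Corr^{-d_j}(E,B)$ be the components of the inverse of \eqref{eqLH}. We define the \emph{coefficient operators}
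\[
D_j:=\pi^*\circ\varepsilon_j\in\Corr^{-d_j}(E,E).
\]
The identities $\varepsilon_j\circ\xi_l\circ\pi^*=\delta_{jl}$ and $\sum_j\xi_j\circ\pi^*\circ\varepsilon_j=1$ give
\begin{equation}\label{eqD}
D_0\circ D_j=D_j,\qquad
D_j\circ\xi_l\circ D_0=\delta_{jl}D_0,\qquad
D_0=1-\sum_{j\geq1}\xi_j\circ D_j.
\end{equation}
We call $D_j$ \emph{lowering} if $j\geq1$. Lowering operators have strictly negative degree, and the last identity expresses the remaining operator $D_0$ through them.

\begin{lemma}[Leibniz rule]\label{lemLeibniz}
For every $x\in\CH^*(E)$ and every $j$,
\[
D_j\circ x=\sum_{l\geq0}D_j(x\xi_l)\circ D_l.
\]
\end{lemma}

\begin{proof}
A class $y\in\CH^*(E)$ equals $\sum_l\xi_l\,\pi^*(\varepsilon_l(y))$. Hence $y\circ\pi^*=\sum_l\xi_l\circ\pi^*\circ\varepsilon_l(y)$, and so $\varepsilon_j\circ y\circ\pi^*$ is multiplication by $\varepsilon_j(y)$. Therefore
\[
D_j\circ x
=\sum_l\pi^*\circ\varepsilon_j\circ(x\xi_l)\circ\pi^*\circ\varepsilon_l
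=\sum_l\pi^*\circ\varepsilon_j(x\xi_l)\circ\varepsilon_l
=\sum_lD_j(x\xi_l)\circ D_l.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmfinite}
Let $E$ be a smooth projective variety with finitely many Leray--Hirsch structures, and let $\Sigma\subset\CH^*(E)$ be a finite set.
\begin{enumerate}
\item There is a graded subring $R\subset\CH^*(E)$, finitely generated as an abelian group, which contains $\Sigma$ and the classes $\xi_j$ of all the structures and is stable under all their coefficient operators.
\item The graded subring $\cA\subset\Corr^*(E,E)$ generated by $R$ and all the coefficient operators is finitely generated as an abelian group.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the set of composites of lowering operators, taken from any of the structures, including the empty composite. A composite of more than $\dim E$ lowering operators has degree less than $-\dim E$ and is therefore zero. Thus $\mathcal W$ is finite.

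(1) Let $G_0$ consist of the homogeneous components of the elements of $\Sigma$ and, for each structure, the products $\xi_j\xi_l$. It contains the $\xi_j$, since $\xi_0=1$. Let $R$ be the subring generated by the finite set
\[
G:=\{w(x):w\in\mathcal W,\ x\in G_0\}.
\]
Classes of positive codimension are nilpotent and $\CH^0(E)=\bbZ$, so $R$ is finitely generated as an abelian group.

Fix one of the structures, and put
\[
R_B:=R\cap\pi^*\CH^*(B),\qquad R':=\sum_j\xi_jR_B\subset R.
\]
Let $x\in G$. For $j\geq1$ we have $D_j(x)\in G$, and then $D_0(x)\in R$ by \eqref{eqD}. Hence all the $D_j(x)$ lie in $R_B$, and $x=\sum_j\xi_jD_j(x)$ lies in $R'$. In particular, the $R_B$-module $R'$ contains the products $\xi_j\xi_l$ of its generators, so it is a subring. Since it contains $G$, it equals $R$. Finally, $D_j(\sum_l\xi_ly_l)=y_j$ for $y_l\in R_B$, so $R$ is stable under every $D_j$.

(2) Put $\cA':=\sum_{w\in\mathcal W}R\circ w\subset\cA$. This is a finitely generated abelian group containing $1$ and stable under left composition with $R$. Let $D_j$ be a coefficient operator of one of the structures. For $x\in R$ and $w\in\mathcal W$, Lemma~\ref{lemLeibniz} and \eqref{eqD} give
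\[
D_j\circ x\circ w
=D_j(x)\circ w+\sum_{l\geq1}\bigl(D_j(x\xi_l)-D_j(x)\xi_l\bigr)\circ D_l\circ w.
\]
The coefficients lie in $R$ by (1), and $D_l\circ w\in\mathcal W$. Thus $\cA'$ is a left ideal of $\cA$ containing $1$, and $\cA'=\cA$.
\end{proof}

For a $\bbP^{r-1}$-bundle, $D_{r-1}=\pi^*\circ\pi_*$. Hence Theorem~\ref{thmintrofinite} follows.

\subsection{Cancellation}\label{seccancel}

Fix $E$, its Leray--Hirsch structures, and a ring $\cA$ as in Theorem~\ref{thmfinite}.

\begin{defi}
Consider the category with objects $\sE(a)$, $a\in\bbZ$, and morphisms
\[
\Hom(\sE(a),\sE(b)):=\cA^{b-a}\otimes\Lambda.
\]
The category $\cT_\Lambda$ of \emph{tautological motives} is obtained from it by adjoining finite direct sums and images of idempotents. We write
\[
\Phi:\cT_\Lambda\longrightarrow\Mot(k)_\Lambda
\]
for the additive functor sending $\sE(a)$ to $\h(E)(a)_\Lambda$.
\end{defi}

All Hom-modules in $\cT_\Lambda$ are finitely generated over $\Lambda$. An algebra $A$ which is finite over $\Lambda$ is semilocal, and $JA$ lies in its Jacobson radical, where $J$ is the Jacobson radical of $\Lambda$ \cite[(20.6)]{Lam01}. This applies to all endomorphism rings in $\cT_\Lambda$.

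For each structure $\pi:E\to B$, let $\sB\in\cT_\Lambda$ be the image of the idempotent $D_0$ on $\sE:=\sE(0)$. The map $\pi^*$ identifies $\h(B)_\Lambda$ with $\Phi(\sB)$. By \eqref{eqD}, the morphisms $\xi_j\circ D_0$ and $D_j$ give a decomposition
\begin{equation}\label{eqtautLH}
\sE\simeq\bigoplus_j\sB(-d_j)\qquad\text{in }\cT_\Lambda.
\end{equation}

\begin{theorem}\label{thmcancel}
Suppose that two of the structures, $E\to B$ and $E\to B'$, have the same fiber polynomial. Then $\sB\simeq\sB'$ in $\cT_\Lambda$. In particular,
\[
\h(B)_\Lambda\simeq\h(B')_\Lambda.
\]
\end{theorem}

\begin{proof}
Assume first that $\Lambda$ is a field. Then $\cT_\Lambda$ is idempotent complete with finite-dimensional Hom-spaces, so it is a Krull--Schmidt category. The group $\bbZ$ acts by twists on the isomorphism classes of indecomposable objects. This action is free, because $\Hom(\sN,\sN(a))=0$ for every object $\sN$ and all sufficiently large $|a|$. Hence the split Grothendieck group of $\cT_\Lambda$ is a free $\bbZ[t^{\pm1}]$-module, with $t$ acting by the twist $(-1)$. If $P(t)$ is the common fiber polynomial, \eqref{eqtautLH} gives $P(t)[\sB]=P(t)[\sB']$. Thus $[\sB]=[\sB']$, and $\sB\simeq\sB'$.

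In general, $\Lambda/J$ is a finite product of fields, so $\sB\simeq\sB'$ in $\cT_{\Lambda/J}$. The idempotents defining $\sB$ and $\sB'$ are integral, so the Hom-modules between these objects over $\Lambda/J$ are the reductions of those over $\Lambda$. Lift an isomorphism and its inverse to morphisms $u$ and $v$ in $\cT_\Lambda$. Then $vu$ and $uv$ are congruent to $1$ modulo $J$, and are therefore invertible. Hence $u$ is an isomorphism.
\end{proof}

\begin{corollary}
Suppose that smooth projective varieties $B$ and $B'$ are connected by a chain of projective bundle maps, going in either direction. If they have the same $\ell$-adic Betti numbers, then $\h(B)_\Lambda\simeq\h(B')_\Lambda$.
\end{corollary}

\begin{proof}
Taking fiber products along the chain, we find a variety $E$ which is a tower of projective bundles over both $B$ and $B'$. Computing the Poincar\'e polynomial of $E$ in two ways shows that the two fiber polynomials agree.
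\end{proof}

The following lemma is a form of Evans's cancellation argument \cite{Eva73}. It requires nothing of the endomorphisms of $H$, or even of $\Phi(\sN)$, in the category of Chow motives.

\begin{lemma}\label{lemEvans}
Let $\sN$ and $\sN'$ be isomorphic objects of $\cT_\Lambda$, and let $H\in\Mot(k)_\Lambda$. Consider morphisms
\[
\Phi(\sN)\xrightarrow{\iota}H\xrightarrow{\rho}\Phi(\sN),
\qquad
\Phi(\sN')\xrightarrow{\iota'}H\xrightarrow{\rho'}\Phi(\sN')
\]
with $\rho\iota=1$ and $\rho'\iota'=1$. Suppose that $\rho\iota'$ and $\rho'\iota$ are images of morphisms of $\cT_\Lambda$. Then $\ker\rho\simeq\ker\rho'$.

More precisely, an isomorphism is induced by $1-\sigma\rho'$ for some $\sigma:\Phi(\sN')\to H$ of the form $\iota u+\iota'u'$.
\end{lemma}

\begin{proof}
Identify $\sN'$ with $\sN$ and put $A:=\End_{\cT_\Lambda}(\sN)$. Choose $a,a'\in A$ with $\Phi(a)=\rho\iota'$ and $\Phi(a')=\rho'\iota$. Bass's lemma says that if $A$ is semilocal and $aA+bA=A$, then $a+bA$ contains a unit \cite{Bas64}, \cite[(20.9)]{Lam01}. Taking $b=1-aa'$, we find $c\in A$ such that $a+(1-aa')c$ is invertible. Put
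\[
\sigma:=\iota'+\bigl(\iota-\iota'\Phi(a')\bigr)\Phi(c).
\]
Then
\[
\rho'\sigma=1,\qquad\rho\sigma=\Phi\bigl(a+(1-aa')c\bigr),
\]
and both maps are invertible. Hence $\sigma$ embeds $\Phi(\sN)$ as a common complement of $\ker\rho$ and $\ker\rho'$. The projections along this complement, $1-\sigma\rho'$ and $1-\sigma(\rho\sigma)^{-1}\rho$, induce mutually inverse isomorphisms between the two kernels.
\end{proof}

If $E$ is disconnected, we define $\cT_\Lambda$ as the product of the categories attached to its components, and $\Phi$ as the direct sum of the corresponding functors. Endomorphism rings remain semilocal, so the lemma holds unchanged.

\section{Motives of simple \texorpdfstring{$K$}{K}-equivalent varieties}

We now apply the preceding section to the exceptional divisor of a simple $K$-equivalence. The projections in the blow-up formula factor through restriction to this divisor, which is what makes Lemma~\ref{lemEvans} applicable. The first subsection proves Theorem~\ref{thmintrosimple}. The second treats two related geometric situations.

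\subsection{Simple flops}

\begin{theorem}\label{thmsimple}
Let $X\xleftarrow{p}Z\xrightarrow{q}Y$ be a simple $K$-equivalence over $k$, with centers $C$ and $C'$. There is a cycle $\gamma$ with coefficients in $\Lambda$, supported on $C\times C'$, such that
\[
q_*\circ p^*+\gamma:\h(X)_\Lambda\longrightarrow\h(Y)_\Lambda
\]
is an isomorphism. Moreover, $\h(C)_\Lambda\simeq\h(C')_\Lambda$.
\end{theorem}

\begin{proof}
Let $i:E\to Z$ be the common exceptional divisor, and assume first that it is connected. By Subsection~\ref{secK}, the projections $\pi:E\to C$ and $\pi':E\to C'$ are Leray--Hirsch structures with the same classes $1,\xi,\dots,\xi^{r-1}$, where $\xi=-i^*([E])$. Write $D_j$, $D'_j$ for their coefficient operators and $\sB$, $\sB'$ for the images of $D_0$, $D'_0$ in $\cT_\Lambda$. Theorem~\ref{thmcancel} gives $\sB\simeq\sB'$. This proves the last assertion and shows that
\[
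\sN:=\bigoplus_{j=1}^{r-1}\sB(-j)
\qquad\text{and}\qquad
\sN':=\bigoplus_{j=1}^{r-1}\sB'(-j)
\]
are isomorphic in $\cT_\Lambda$.

Define $\iota:\Phi(\sN)\to\h(Z)$ and $\rho:\h(Z)\to\Phi(\sN)$ by their components
\begin{equation}\label{eqiotarho}
\iota_j:=i_*\circ\xi^{j-1}\circ D_0,\qquad
\rho_j:=-D_j\circ i^*,\qquad 1\leq j\leq r-1.
\end{equation}
Define $\iota'$ and $\rho'$ in the same way using $\pi'$. Since $i^*\circ i_*=-\xi$, formula \eqref{eqD} gives
\[
\rho_j\iota_l=D_j\circ\xi^l\circ D_0=\delta_{jl}D_0,
\]
that is, $\rho\iota=1$. The correspondence $i^*\circ p^*$ factors through $\pi^*$, and $D_j\circ\pi^*=0$ for $j\geq1$, so $\rho\circ p^*=0$. By the blow-up formula \eqref{eqblowup}, $p^*$ therefore identifies $\h(X)$ with $\ker\rho$. Likewise $\rho'\iota'=1$, and $q^*$ identifies $\h(Y)$ with $\ker\rho'$. Its inverse is the restriction of $q_*$, since $q_*\circ q^*=1$.

The mixed composites are
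\begin{equation}\label{eqmixed}
\rho_j\iota'_l=D_j\circ\xi^l\circ D'_0,\qquad
\rho'_j\iota_l=D'_j\circ\xi^l\circ D_0,
\end{equation}
and they come from $\cT_\Lambda$. Lemma~\ref{lemEvans} now gives an isomorphism
\[
q_*\circ(1-\sigma\rho')\circ p^*:\h(X)_\Lambda\xrightarrow{\sim}\h(Y)_\Lambda.
\]
By \eqref{eqiotarho} and the form of $\sigma$, we have $\sigma\rho'=i_*\circ\theta\circ i^*$ for some correspondence $\theta$ from $E$ to itself. Hence $\gamma:=-q_*\circ\sigma\rho'\circ p^*$ is the pushforward of $-\theta$ along $E\times E\to X\times Y$, and is supported on $C\times C'$.

If $E$ is disconnected, we define $\sN$, $\sN'$, and the four maps by taking sums over its components. Pushforward from one component followed by restriction to another is zero, because the components are disjoint. All the composites above are then block diagonal, and the same proof applies.
\end{proof}

\begin{corollary}\label{corChow}
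Suppose that $X$ and $Y$ are connected by a chain of simple $K$-equivalences. For all $a,b\geq0$ and $m\geq1$, there are isomorphisms of higher Chow groups
\begin{gather*}
\CH^a(X,b)_\bbQ\simeq\CH^a(Y,b)_\bbQ,\qquad
\CH^a(X,b)/m\simeq\CH^a(Y,b)/m,\\
\CH^a(X,b)_{\mathrm{tors}}\simeq\CH^a(Y,b)_{\mathrm{tors}},
\end{gather*}
and of algebraic $K$-groups $K_b(X)_\bbQ\simeq K_b(Y)_\bbQ$.
\end{corollary}

\begin{proof}
The functor $\CH^a(-,b)\otimes\Lambda$ factors through $\Mot(k)_\Lambda$. Take $\Lambda=\bbQ$, $\bbZ/m$, and $\bbZ_{(\ell)}$ for every prime $\ell$. The torsion of an abelian group is the direct sum of the torsion subgroups of its localizations. The last statement follows from the first by Bloch's Riemann--Roch theorem \cite{Blo86}.
\end{proof}

\subsection{Simple flips and pairs of zero loci}

When the two centers have different codimensions, the same argument lifts the scissor relation $[X]-[C]=[Y]-[C']$ to an isomorphism.

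\begin{prop}
Let $X\leftarrow Z\to Y$ be blow-ups of smooth projective varieties along smooth centers $C$ and $C'$ of codimension at least two, with the same exceptional divisor. Then
\[
\h(X)_\Lambda\oplus\h(C')_\Lambda\simeq\h(Y)_\Lambda\oplus\h(C)_\Lambda.
\]
\end{prop}

\begin{proof}
Define $\sN,\iota,\rho$ and $\sN',\iota',\rho'$ as above, each with its own codimension. By \eqref{eqtautLH}, we have $\sN\oplus\sB\simeq\sE\simeq\sN'\oplus\sB'$. Put $H:=\h(Z)\oplus\Phi(\sB)\oplus\Phi(\sB')$. The map $H\to\Phi(\sN\oplus\sB)$ given by $\rho$ and the second projection has a section given by $\iota$ and the second inclusion. Its kernel is $\h(X)\oplus\h(C')$. Symmetrically, $\rho'$ and the third projection give a split map with kernel $\h(Y)\oplus\h(C)$. The only nonzero entries of the mixed composites are those in \eqref{eqmixed}, so Lemma~\ref{lemEvans} applies.
\end{proof}

Next, let $\pi:E\to B$ and $\pi':E\to B'$ be $\bbP^{r-1}$-bundle structures on a smooth projective variety, with $r\geq2$ and with the same tautological bundle $\cO(1)$. A section of $\cO(1)$ defines sections of the rank $r$ bundles $\pi_*\cO(1)$ and $\pi'_*\cO(1)$. Denote the three zero loci by $M\subset E$, $W\subset B$, and $W'\subset B'$.

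\begin{prop}\label{propzero}
If $M$, $W$, and $W'$ are smooth of codimensions $1$, $r$, and $r$, then $\h(W)_\Lambda\simeq\h(W')_\Lambda$.
\end{prop}

\begin{proof}
Let $i:M\to E$ be the inclusion and $\xi=c_1(\cO(1))$, so that $i_*\circ i^*=\xi$. Put $\sN:=\bigoplus_{j=0}^{r-2}\sB(-j)$, and define $\iota:\Phi(\sN)\to\h(M)$ and $\rho:\h(M)\to\Phi(\sN)$ by
\[
\iota_j:=i^*\circ\xi^j\circ D_0,\qquad\rho_j:=D_{j+1}\circ i_*.
\]
Then $\rho_j\iota_l=D_{j+1}\circ\xi^{l+1}\circ D_0=\delta_{jl}D_0$. The motivic form of Cayley's trick \cite[\S3]{Jia23} states that $\iota$ is split injective with complement $\h(W)(1-r)$. Thus $\ker\rho\simeq\coker\iota\simeq\h(W)(1-r)$. The same construction applies to $\pi'$, and $\sN\simeq\sN'$ by Theorem~\ref{thmcancel}. The mixed composites have entries $D_{j+1}\circ\xi^{l+1}\circ D'_0$ and $D'_{j+1}\circ\xi^{l+1}\circ D_0$. We conclude by Lemma~\ref{lemEvans}.
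\end{proof}

\section{\texorpdfstring{$K$}{K}-equivalences with fibers of abelian type}

In this section, $k=\bbC$ and all motives and Chow groups have rational coefficients. The first subsection proves Theorem~\ref{thmintrofibers} in a stronger, relative form. The second checks its hypothesis for two classes of flops which are in general not simple. The last one comments on arbitrary $K$-equivalences.

\subsection{An isomorphism over the base}

\begin{theorem}\label{thmfibers}
Let $X$ and $Y$ be smooth projective varieties which are $K$-equivalent over a projective variety $S$. Suppose that every closed fiber of $X\to S$ is of abelian type.
\begin{enumerate}
\item The motive $\h_S(X)$ is a direct summand of $\h_S(Y)$, and $\h(X)$ is a direct summand of $\h(Y)$.
\item If every closed fiber of $Y\to S$ is also of abelian type, then $\h_S(X)\simeq\h_S(Y)$ and $\h(X)\simeq\h(Y)$.
\end{enumerate}
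\end{theorem}

\begin{proof}
Consider the full subcategory of $\DM(S)$ formed by finite sums of objects $\h_S(T)\langle j\rangle$, where $T$ is smooth over $\bbC$ and proper over $S$, and $j\in\bbZ$. Divide it by the morphisms with zero Betti realization, and let $\cP$ be the idempotent completion of the quotient. The category $D^b_c(S^{\mathrm{an}},\bbQ)$ is idempotent complete and has finite-dimensional Hom-spaces. Hence $\Be$ induces a faithful functor on $\cP$, and $\cP$ is a Krull--Schmidt category. Its split Grothendieck group $K_0(\cP)$ is free on the classes of indecomposable objects.

By (K1), \eqref{eqrelblowup}, and the projective bundle formula, there is a homomorphism
\[
\mu:K_0(\Var_S)[\bbL^{-1}]\longrightarrow K_0(\cP)
\]
with $\mu([T]\bbL^j)=[\h_S(T)\langle j\rangle]$ for $T$ as above. We claim that it vanishes on $\bigcap_mF^m$.

An indecomposable object $N$ of $\cP$ has nonzero bounded realization. Let $\tau(N)$ be the largest degree in which $\Be(N)$ has a nonzero cohomology sheaf. By proper base change, every indecomposable summand $N$ of $\h_S(T)\langle-i\rangle$ satisfies
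\[
\tau(N)\leq2(\dim T-i).
\]
By compactification and resolution of singularities, the class of an $S$-variety of dimension at most $d$ is an integral combination of classes of smooth varieties, proper over $S$, of dimension at most $d$. Thus $\mu(F^m)$ lies in the span of the indecomposable objects with $\tau(N)\leq-2m$. The intersection of these spans is zero, which proves the claim.

By (K2), the objects $\h_S(X)$ and $\h_S(Y)$ have the same class in $K_0(\cP)$, so they are isomorphic in $\cP$. Lifting an isomorphism and its inverse, we obtain morphisms
\[
\alpha:\h_S(X)\longrightarrow\h_S(Y),\qquad
\beta:\h_S(Y)\longrightarrow\h_S(X)
\]
in $\DM(S)$ whose realizations are mutually inverse.

Let $M$ be a cone of $\beta\alpha$. For $s\in S(\bbC)$, the motive $s^*M$ is a cone of an endomorphism of $\h_\bbC(X_s)$, so it belongs to $\DM^\ab$. Its realization is the stalk of $\Be(M)=0$. Hence $s^*M=0$ by Theorem~\ref{thmWildeshaus}, and $M=0$ by Lemma~\ref{lempoints}. Thus $\beta\alpha$ is invertible and $\alpha$ is split injective. Under the hypothesis of (2), the same argument shows that $\alpha\beta$ is invertible, so $\alpha$ is an isomorphism. The statements about Chow motives follow by pushing forward to $\Spec\bbC$.
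\end{proof}

\subsection{Toroidal flops and variation of GIT quotients}\label{secexamples}

\begin{corollary}
Let $X$ and $Y$ be smooth projective varieties which are $K$-equivalent over a projective variety $S$. Suppose that on every reduced closed fiber of $X\to S$ and $Y\to S$ some connected solvable linear group acts with finitely many orbits. Then $\h(X)\simeq\h(Y)$.
\end{corollary}

\begin{proof}
Each orbit is isomorphic to $\bbG_m^a\times\bbA^b$ for some $a$ and $b$ \cite{Ros63}. Hence the fibers are of abelian type, and Theorem~\ref{thmfibers} applies.
\end{proof}

The hypothesis holds when the fibers are spherical varieties. It also holds when both morphisms are, \'etale locally on $S$, base changes of toric morphisms, since a subtorus acts with finitely many orbits on each fiber of a toric morphism.

\medskip

We turn to GIT quotients. Let a reductive group $G$ act on a smooth variety $W$ with a good quotient $w:W\to S$. For a $G$-linearized line bundle $L$ on $W$, put
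\[
W\git_LG:=\Proj_S\bigoplus_{m\geq0}(w_*L^{\otimes m})^G.
\]
This is the good quotient of the relative semistable locus $W^L\subset W$. Both $W^L$ and its quotient commute with flat base change on $S$. If $G$ acts freely on $W^L$, then $W\git_LG$ is smooth. The usual wall-crossing diagrams have this form, with $W$ the semistable locus of a linearization on the wall and $S$ the corresponding quotient.

We first consider the local model.

\begin{lemma}\label{lemGIT}
Let $V$ be a representation of a reductive group $H$, and let $\chi$ be a character of $H$, regarded as a linearization of $\cO_V$. Suppose that $H$ acts freely on $V^\chi$. Then the fiber of $V\git_\chi H\to V\git H$ over the image of the origin is of abelian type.
\end{lemma}

\begin{proof}
Put $Q:=V\git_\chi H$, and let $Q_0$ be the fiber in question. The scaling action of $\bbG_m$ on $V$ descends to the smooth quasi-projective variety $Q$. It contracts $V\git H$ to the origin, and $Q\to V\git H$ is projective. Hence the components $F_1,\dots,F_n$ of the fixed locus are smooth and projective, every point of $Q$ has a limit as $t\to0$, and $Q_0$ is the set of points having a limit as $t\to\infty$. By \cite{BB73}, the attracting sets give a filtration of $Q$, and the repelling sets a filtration of $Q_0$, whose pieces are affine space bundles over the $F_a$. It therefore suffices to show that each $\h(F_a)$ is a sum of Tate motives.

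The motive $\h_\bbC(Q)$ is an iterated extension of Chow motives $\h_\bbC(F_a)\langle n_a\rangle$, and is thus their direct sum. For every smooth projective $T$, this gives a decomposition
\[
\CH^*(Q\times T)\simeq\bigoplus_a\CH^*(F_a\times T)
\]
compatible with exterior products by classes on $T$.

On the other hand, $\CH^*(Q\times T)=\CH^*_H(V^\chi\times T)$ is a quotient of
\[
\CH^*_H(V\times T)=\CH^*_H(T)=\CH^*(BH)\otimes\CH^*(T).
\]
Here $H$ acts trivially on $T$. The last equality holds for a maximal torus and follows for $H$ by taking invariants under its normalizer; see \cite{EG98}. Hence $\CH^*(Q)\otimes\CH^*(T)\to\CH^*(Q\times T)$ is surjective, and the same is true with $F_a$ in place of $Q$. Taking $T=F_a$, we write the diagonal of $F_a$ as a sum of exterior products. Thus the identity of $\h(F_a)$ factors through a sum of Tate motives, as required.
\end{proof}

\begin{corollary}
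Let $W\to S$ be as above, with $S$ projective. Let $L$ and $L'$ be $G$-linearized line bundles such that $G$ acts freely on the nonempty sets $W^L$ and $W^{L'}$. If $W\git_LG$ and $W\git_{L'}G$ are $K$-equivalent over $S$, then their Chow motives are isomorphic.
\end{corollary}

\begin{proof}
Let $s\in S(\bbC)$, and let $x$ be a point of the closed orbit over $s$, with reductive stabilizer $H$. Luna's slice theorem \cite{Lun73} provides a smooth affine $H$-stable subvariety $U$ through $x$ and strongly \'etale maps $G\times^HU\to W$ and $U\to V:=T_xU$, the latter sending $x$ to the origin.

Let $\chi$ be the character of $H$ on the fiber of $L$ at $x$. By reductivity, an equivariant trivialization of $L\otimes\chi^{-1}$ at $x$ extends to an invariant section on $U$. After replacing $U$ by a saturated affine neighborhood of $x$, we may thus assume that $L|_U\simeq\cO_U\otimes\chi$. Then $U\git_\chi H\to U\git H$ is an \'etale base change both of $W\git_LG\to S$ and of $V\git_\chi H\to V\git H$.

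Strongly \'etale maps preserve stabilizers. Hence $H$ acts freely on the part of $V^\chi$ lying over a neighborhood of the origin of $V\git H$, and by scaling on all of $V^\chi$. Lemma~\ref{lemGIT} shows that the fiber of $W\git_LG$ over $s$ is of abelian type. The same holds for $L'$, and Theorem~\ref{thmfibers} applies.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$K$}{K}-equivalences}\label{secgeneral}

Together, Theorems~\ref{thmsimple} and~\ref{thmfibers} prove Wang's conjecture with rational coefficients for every composite of $K$-equivalences of the two kinds considered here. The isomorphisms depend on choices, and we make no claim that they are canonical or integral.

Neither proof covers the general case. In the proof of Theorem~\ref{thmfibers}, the hypothesis on the fibers is used only to pass from the vanishing of a realization to the vanishing of a motive. Removing it in this way would require the conservativity conjecture. In the proof of Theorem~\ref{thmsimple}, it is essential that the components of the exceptional divisor are disjoint. When several components meet, their intersections contribute further correspondences, some of degree zero, and the degree argument of Theorem~\ref{thmfinite} no longer bounds the length of a nonzero word.

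\begin{thebibliography}{LLW10}

\bibitem[AK06]{AK06} D.~Arapura and S.-J.~Kang, \emph{Coniveau and the Grothendieck group of varieties}, Michigan Math. J. \textbf{54} (2006).

\bibitem[Ayo10]{Ayo10} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem[Bas64]{Bas64} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964).

\bibitem[Bat99]{Bat99} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, in New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem[BB73]{BB73} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[Bit04]{Bit04} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004).

\bibitem[Blo86]{Blo86} S.~Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986).

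\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Dem73]{Dem73} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[DL99]{DL99} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999).

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[Eva73]{Eva73} E.~G.~Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973).

\bibitem[FHP20]{FHP20} L.~Fu, V.~Hoskins, and S.~Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, arXiv:2011.14872.

\bibitem[FW08]{FW08} B.~Fu and C.-L.~Wang, \emph{Motivic and quantum invariance under stratified Mukai flops}, J. Differential Geom. \textbf{80} (2008).

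\bibitem[IS12]{IS12} F.~Ivorra and J.~Sebag, \emph{G\'eom\'etrie alg\'ebrique par morceaux, $K$-\'equivalence et motifs}, Enseign. Math. \textbf{58} (2012).

\bibitem[Jia23]{Jia23} Q.~Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[Kan22]{Kan22} A.~Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. \textbf{302} (2022).

\bibitem[KK86]{KK86} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).

\bibitem[KR20]{KR20} M.~Kapustka and M.~Rampazzo, \emph{Mukai duality via roofs of projective bundles}, arXiv:2001.06385.

\bibitem[Lam01]{Lam01} T.~Y.~Lam, \emph{A first course in noncommutative rings}, second edition, Springer, 2001.

\bibitem[Lat-a]{LatA} R.~Laterveer, \emph{On the motive of Ito--Miura--Okawa--Ueda Calabi--Yau threefolds}, Tokyo J. Math.

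\bibitem[Lat-b]{LatB} R.~Laterveer, \emph{On the motive of Kapustka--Rampazzo's Calabi--Yau threefolds}, Hokkaido Math. J.

\bibitem[Li19]{Li19} D.~Li, \emph{On certain $K$-equivalent birational maps}, Math. Z. \textbf{291} (2019).

\bibitem[LLW10]{LLW10} Y.-P.~Lee, H.-W.~Lin, and C.-L.~Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. \textbf{172} (2010).

\bibitem[Loo02]{Loo02} E.~Looijenga, \emph{Motivic measures}, Ast\'erisque \textbf{276} (2002).

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[Man68]{Man68} Yu.~I.~Manin, \emph{Correspondences, motifs and monoidal transformations}, Mat. Sb. \textbf{77} (1968).

\bibitem[Rie14]{Rie14} U.~Rie{\ss}, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. \textbf{145} (2014).

\bibitem[Ros63]{Ros63} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. \textbf{61} (1963).

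\bibitem[Seg16]{Seg16} E.~Segal, \emph{A new 5-fold flop and derived equivalence}, Bull. Lond. Math. Soc. \textbf{48} (2016).

\bibitem[SS26]{SS26} M.~Satriano and E.~Sundbo, \emph{$K$-equivalence and integral cohomology}, arXiv:2601.22085.

\bibitem[Ued19]{Ued19} K.~Ueda, \emph{$G_2$-Grassmannians and derived equivalences}, Manuscripta Math. \textbf{159} (2019).

\bibitem[Voe00]{Voe00} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Wan02]{Wan02} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\bibitem[Wil15]{Wil15} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. \textbf{148} (2015).

\end{thebibliography}

\end{document}
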